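\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Mack}{\mathsf{Mack}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Sch}{\mathsf{Sch}}
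\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Bir}{\mathsf{Bir}}
\newcommand{\N}{\mathsf N}
\newcommand{\fd}{\mathbb D}
\newcommand{\aff}{\mathbb A}
\newcommand{\pjv}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\calX}{\mathcal X}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title[Duality and Homotopy Invariance]{Duality, Homotopy Invariance, \protect\\ and \protect\\ the Grothendieck Spectrum of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

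\begin{abstract}
We determine what becomes of stable motivic homotopy theory when the contractibility of the affine line and the invertibility of the Tate sphere are replaced by the existence of duals for $\aff^1$ and $\pjv^1$. The main result is that the universal such theory is a product of three factors: the Morel--Voevodsky theory $\SH$, birational motives, and spectral Mackey functors on varieties, whose sphere is the Grothendieck spectrum of varieties. In particular, every six-functor formalism with localization and Poincar\'e duality is the product of a homotopy invariant one and one in which all open-closed decompositions split. As applications, $\SH(S)$ is obtained from non-$\aff^1$-invariant motivic spectra by freely adjoining a dual for $\aff^1$, and genuine $G$-spectra are obtained from sheaves of spectra on smooth $G$-manifolds by adjoining duals alone.
\end{abstract}

\maketitle
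\tableofcontents

\section{Introduction}

This paper concerns a mechanism by which duality forces homotopy invariance. When a commutative ring $R$ becomes dualizable in a symmetric monoidal category, the trace of the translation $y\mapsto y+1$ is an idempotent, which equals $1$ precisely when $R$ has become contractible. Our goal is to understand both sides of the resulting splitting when $R$ is the affine line.

\subsection{Motivation: motivic homotopy theory}

Campion \cite{campion} showed that genuine $G$-spectra arise from Bredon $G$-spectra by freely adjoining duals. The inversion of representation spheres is thus a consequence of Spanier--Whitehead duality. He proposed to explain the stable motivic category $\SH(S)$ in the same way, noted that dualizing $\pjv^1$ seems to produce further stable factors, and left their study open \cite[\S1.4]{campion}.

Recall that $\SH(S)$ is made in two steps from the $\infty$-category $\N(S)$ of Nisnevich sheaves of spectra on smooth $S$-schemes. One contracts $\aff^1$, and one inverts the Tate sphere $T=\aff^1/\Gm$. The first step is an axiom in the universal properties of Robalo \cite{robalo} and Drew--Gallauer \cite{dg}, and in the descriptions by ring stacks of Scholze \cite{scholze} and Aoki \cite{aoki}. It is a real restriction: Annala, Hoyois and Iwasa \cite{ai,ahi,atiyah} have built a theory without it, which contains de Rham and crystalline cohomology. So there are two questions:
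\begin{enumerate}
\item Can $\SH$ be characterized by duality, with homotopy invariance as a consequence?
\item If duality permits other theories, what are they?
\end{enumerate}

The most complete answer is obtained when the base is allowed to vary. Fix a noetherian scheme $B$ of finite dimension. Consider systems $X\mapsto D(X)$ of stable presentably symmetric monoidal $\infty$-categories on $B$-schemes which satisfy smooth base change, the smooth projection formula, and localization. Drew and Gallauer proved that $\SH$ is the initial such system in which $\aff^1$ is contractible and $T$ is invertible. We discard both conditions, and ask only that $\aff^1$ and $\pjv^1$ be dualizable. Our main result (Theorem \ref{thm:main}) is that the initial object is then
\[
X\ \longmapsto\ \SH(X)\times\Bir(X)\times\Mack(\Cons_X).
\]
The factor $\Bir(X)$ is obtained by contracting $\aff^1$ and killing $T$. Over a perfect field it is the $\infty$-category of birational motivic $S^1$-spectra.

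The third factor is of a different nature. Here $\Cons_X$ is the category of finite type $X$-schemes and piecewise defined morphisms, and $\Mack$ denotes spectral Mackey functors. Such a functor assigns a spectrum $E(Y)$ to each $Y$, has pullbacks and pushforwards along all maps, and satisfies $E(Y)=E(Z)\times E(Y\setminus Z)$ for closed $Z\subseteq Y$. The endomorphisms of the unit form the Grothendieck spectrum of varieties, whose $\pi_0$ is $K_0(\mathrm{Var}_X)$. Thus the motives of homotopy theory and the motives of motivic integration are factors of the solution to a single universal problem.

It follows that Poincar\'e duality nearly implies the homotopy axiom. Every six-functor formalism with localization and Poincar\'e duality is the product of an $\aff^1$-invariant one and one in which $D(Y)=D(Z)\times D(Y\setminus Z)$ for all closed $Z\subseteq Y$ (Corollary \ref{cor:six}). The second factor vanishes as soon as no idempotent in the cohomology of $\pjv^1$ separates $0$ from $\infty$.

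\subsection{The Lefschetz number of a translation}

The translation $y\mapsto y+1$ of a nonzero ring has no fixed points. Its trace is $0$ on the vector space spanned by a finite field, and $1$ on the homology of the complex line. These two examples are typical. For any dualizable ring, the trace $\lambda$ of translation is idempotent, and $\lambda=1$ if and only if the ring is contractible (Proposition \ref{prop:lambda}). When $\lambda=1$, the Tate sphere has twisted-trivial braiding in Campion's sense, and his splitting separates the first two factors.

To understand the case $\lambda=0$, we put the translation into the family $y\mapsto y+1-xy$, which has a fixed point exactly when $x$ is a unit. The trace of this family is a function $u(x)$ with $u(0)=\lambda$, and we prove that it carries units to units (Proposition \ref{prop:unit}). So if $\lambda=0$, then $u$ separates the origin from $\Gm$, and it follows that every open immersion splits (Proposition \ref{prop:discrete}). In the presence of localization, diagonals then split as well, and a further trace computation turns duality into ambidexterity for all morphisms of schemes. The universal property of spans, due to Cnossen, Lenz and Linskens \cite{cll} following Harpaz \cite{harpaz}, then identifies the third factor.

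\subsection{Variations}

There are versions over a single base $S$, in which localization is not assumed (Theorem \ref{thm:absolute}). Write $\fd_Y\calC$ for the result of freely adjoining a dual for $Y$ to $\calC$. Before $\aff^1$ is contracted, the pointed projective line and $T$ are different objects, and we find
\begin{align*}
\fd_{\aff^1}\big(\N(S)[(\pjv^1,\infty)^{-1}]\big)&\simeq\SH(S),\\
\fd_{\pjv^1}\big(\N(S)[T^{-1}]\big)&\simeq\SH(S)\times\Mack(\Cons_S).
\end{align*}
The first formula implies that $\SH(S)$ is obtained from the Annala--Hoyois--Iwasa category $\mathsf{MS}_S$ by dualizing $\aff^1$. Over a field of characteristic zero one may dualize all smooth schemes instead, which gives a direct analogue of Campion's theorem. (Burghardt \cite{burghardt} has found a different source of automatic $\aff^1$-invariance in $\mathsf{MS}_S$, namely reduction modulo an integer invertible on $S$.) The second formula implies that a finite-dimensional cohomology theory with K\"unneth formula, Nisnevich descent and invertible $T$ is either homotopy invariant or a point count over a finite field (Corollary \ref{cor:weil}).

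The splitting exists for every locally ringed $\infty$-topos. For smooth manifolds the two additional factors vanish, which allows us to remove homotopy invariance from the input of Campion's theorem (Theorem \ref{thm:manifolds}). There is also an equivariant motivic version (Theorem \ref{thm:eqmot}).

\subsection{Overview}

Sections \ref{sec:prelim} and \ref{sec:rings} take place in ordinary categories. The first recalls the calculus of traces, and the second contains the two computations on which everything else rests. Section \ref{sec:infty} collects $\infty$-categorical tools. Section \ref{sec:split} constructs the splitting and characterizes Mackey functors by duality. Sections \ref{sec:motivic} and \ref{sec:equivariant} apply this to motivic and to equivariant homotopy theory.

\section{1-Categorical Preliminaries}\label{sec:prelim}

This section fixes notation for traces and recalls some known consequences of their formal properties. Throughout, $(\calV,\otimes,\one)$ is a symmetric monoidal category.

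\subsection{Traces}

A \emph{scalar} is an endomorphism of $\one$. Scalars act on all objects, and this action commutes with all morphisms. Every endomorphism of an invertible object is given by a unique scalar.

If $H$ is dualizable, a morphism $f:A\otimes H\to B\otimes H$ has a \emph{partial trace} $\Tr_H(f):A\to B$. When $A=B=\one$ we write $\tr(f)$. Traces are preserved by symmetric monoidal functors and obey the following rules \cite{jsv}.
\begin{itemize}
\item \emph{Naturality:} $\Tr_H$ is natural in $A$ and $B$, and $\Tr_H(\id_C\otimes f)=\id_C\otimes\Tr_H(f)$.
\item \emph{Sliding:} $\Tr_H(f\circ(\id\otimes g))=\Tr_{H'}((\id\otimes g)\circ f)$ for $f:A\otimes H'\to B\otimes H$ and $g:H\to H'$.
\item \emph{Iteration:} a trace over $H\otimes H'$ may be taken one factor at a time, in either order.
\item \emph{Yanking:} the partial trace of the braiding of $H\otimes H$ is $\id_H$.
\end{itemize}

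The following is a form of Campion's result on twisted-trivial braidings \cite[Proposition 3.3.1 and Theorem 4.2.10]{campion}.

\begin{lem}\label{lem:tt}
Let $T$ be dualizable, and put $d=\tr(\id_T)$. Suppose that the braiding of $T\otimes T$ is $\nu\otimes\id_T$, where $\nu^2=\id_T$. Then $d^2$ is an idempotent which acts as the identity on $T$, and $T$ is invertible if and only if $d^2=1$.
\end{lem}
\begin{proof}
Yanking gives $\id_T=d\nu$. Hence $\nu=d\cdot\id_T$ and $d^2\cdot\id_T=\id_T$, and taking traces gives $d^3=d$. If $T$ is invertible, it follows that $d^2=1$. Under the bijection $\End(T\otimes T)\cong\End(T\otimes T^\vee)$, the braiding corresponds to the composite $T\otimes T^\vee\to\one\to T\otimes T^\vee$ of evaluation and coevaluation. So this composite is multiplication by $d$, as is the composite in the other order. Thus $T$ is invertible if $d$ is.
\end{proof}

\subsection{Transfers}\label{sec:transfer}

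Let $\calA$ be a category with finite products and terminal object $\ast$, and let $F:\calA\to\calV$ be a symmetric monoidal functor. We write $\varepsilon:FX\to\one$ for the image of $X\to\ast$, and $[a]:\one\to FX$ for the image of a point $a:\ast\to X$. The diagonal makes
\[
H^0(X)=\calV(FX,\one)
\]
a commutative monoid, contravariantly in $X$. It acts on $FX$ by $m_h=(\id\otimes h)\circ F\Delta$, and $m_h\circ Ff=Ff\circ m_{f^*h}$ for $f:X'\to X$. We describe morphisms of $\calA$ by formulas, placing a semicolon before the outputs which are to be traced.

\begin{lem}[Substitution]\label{lem:subst}
Suppose that $FY$ is dualizable. For $\psi:X\times Y\to Z$ and $v:X\to Y$,
\[
\Tr_{FY}F\big((x,y)\mapsto(\psi(x,y);v(x))\big)=F\big(x\mapsto\psi(x,v(x))\big).
\]
\end{lem}
\begin{proof}
Factor the map as $(x,y)\mapsto(x,v(x),y)\mapsto(x,y,v(x))\mapsto(\psi(x,y),v(x))$, and apply naturality and yanking.
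\end{proof}

\begin{Def}[\cite{dp}]
Suppose that $FY$ is dualizable, and let $g:Y\to Y$. The \emph{Lefschetz number} of $g$ is the scalar $L(g)=\tr(Fg)$. The \emph{transfer} of $g$ is
\[
t(g)=\Tr_{FY}F\big(y\mapsto(y;g(y))\big):\one\to FY .
\]
\end{Def}

By naturality, $h\circ t(g)=\tr(Fg\circ m_h)$ for $h\in H^0(Y)$. In particular $\varepsilon\circ t(g)=L(g)$. Conjugate maps have the same Lefschetz number, and a constant map has Lefschetz number $1$. The next lemma says that the transfer behaves like a sum of fixed points; compare \cite{ps}.

\begin{lem}\label{lem:fix}
We have $F(\id,\id)\circ t(g)=F(\id,g)\circ t(g)$ as maps $\one\to F(Y\times Y)$.
\end{lem}
\begin{proof}
The left side is the partial trace of $y\mapsto(y,y;g(y))$. This map is the diagonal followed by $(y,y')\mapsto(y,y';g(y))$. Sliding the diagonal, we obtain the partial trace of $(y,y')\mapsto(y,y';g(y),g(y))$. Tracing out $y'$ by Lemma \ref{lem:subst} leaves the partial trace of $y\mapsto(y,g(y);g(y))$, which is the right side.
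\end{proof}

\begin{rmk}[Parameters]\label{rmk:param}
Let $X\in\calA$. Let $\calA_X$ have the objects of $\calA$, with $\calA_X(Y,Z)=\calA(X\times Y,Z)$. Let $\calV_X$ have the objects of $\calV$, with $\calV_X(A,B)=\calV(FX\otimes A,B)$. Composites and tensor products are formed using the diagonal of $X$. Then $F$ induces a symmetric monoidal functor $\calA_X\to\calV_X$, and a map $X'\to X$ induces a symmetric monoidal functor $\calV_X\to\calV_{X'}$. The scalars of $\calV_X$ are $H^0(X)$, and traces in $\calV_X$ over dualizable objects of $\calV$ are partial traces in $\calV$. So any general statement about $F$ also holds \emph{with parameters in $X$}.
\end{rmk}

\section{Dualizable Rings}\label{sec:rings}

In this section we compute the Lefschetz numbers of affine maps. We keep the functor $F:\calA\to\calV$, and we fix a commutative ring object $R$ of $\calA$ such that $FR$ is dualizable. No additivity or descent is assumed.

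\subsection{Translation}

\begin{Def}
For $a\in\calA(X,R)$, let $u(a)\in H^0(X)$ be the Lefschetz number of $y\mapsto y+1-ay$, taken with parameters in $X$. It is the pullback along $a$ of $u=u(\id_R)\in H^0(R)$. Put
\[
\lambda=u(0)=L(y\mapsto y+1)\in\End(\one).
\]
\end{Def}

\begin{prop}\label{prop:lambda}
We have $\lambda[0]=\lambda[1]$ and $\lambda^2=\lambda$. The map $\varepsilon:FR\to\one$ is an isomorphism if and only if $\lambda=1$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:fix} to $g(y)=y+1$, and compose with $(y,y')\mapsto y'-y$. This gives $\lambda[0]=\lambda[1]$. Tensoring with $FR$ and composing with the multiplication of $R$, we get
\[
\lambda\cdot[0]\varepsilon=\lambda\cdot\id_{FR}.
\]
Now compose with $Fg$ and take traces. The result is $\lambda=\lambda^2$. If $\lambda=1$, the displayed equation shows that $[0]$ is inverse to $\varepsilon$. Conversely, if $\varepsilon$ is invertible, then $Fg$ is conjugate to $\id_\one$, so $\lambda=1$.
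\end{proof}

\subsection{Units}

The next proof splits one variable into two, a device familiar from the relation between traces and fixed point operators \cite{hasegawa}.

\begin{prop}\label{prop:unit}
If $a\in\calA(X,R)$ is a unit, then $u(a)u(a^{-1})=1$ in $H^0(X)$.
\end{prop}
\begin{proof}
By Remark \ref{rmk:param} we may assume that $X=\ast$. For an element $b$ of $R$, which may depend on further parameters, put $g_b(y)=(1-a)y+b$. Translation by $a^{-1}b$ conjugates $g_b$ to $g_0$. Hence $L(g_b)=L(g_0)=L(g_1)=u(a)$. Apply Lemma \ref{lem:fix} to $g_b$ and compose with $(y,y')\mapsto y+a^{-1}(y'-y)$. This map sends $(y,y)$ to $y$ and $(y,g_b(y))$ to $a^{-1}b$, so
\[
t(g_b)=u(a)\cdot[a^{-1}b].
\]
Take a parameter $z\in R$ and put $b=(a-1)z$. The formula becomes
\[
\Tr_{FR}F\big((z,y)\mapsto(y;(1-a)(y-z))\big)=u(a)\cdot F\big(z\mapsto(1-a^{-1})z\big).
\]
Tracing out $z$, we find that the endomorphism $(z,y)\mapsto(y,(1-a)(y-z))$ of $R\times R$ has Lefschetz number $u(a)u(a^{-1})$.

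We may instead trace out $z$ first. By Lemma \ref{lem:subst} this substitutes $y$ for $z$, which leaves the constant map $y\mapsto0$. So the same Lefschetz number is equal to $1$.
\end{proof}

\section[Infinity-Categorical Preliminaries]{$\infty$-Categorical Preliminaries}\label{sec:infty}

This section recalls the universal constructions we need, first for a single $\infty$-category and then in families.

\subsection{Free duals}

A \emph{tensor $\infty$-category} is a stable presentably symmetric monoidal $\infty$-category. A \emph{tensor functor} is a symmetric monoidal functor preserving colimits. Duals, scalars and traces are taken in the homotopy category. The word ``unique'' means unique up to a contractible space of choices.

For a set $\calX$ of objects of a tensor $\infty$-category $\calC$, there are universal tensor functors
\[
\calC\to\fd_\calX\calC,\qquad\calC\to\calC[\calX^{-1}],\qquad\calC\to\calC/\calX
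\]
which make the objects of $\calX$ dualizable \cite[Corollary 4.2.3]{campion}, invertible \cite[\S2.1]{robalo}, or zero. An idempotent scalar $e$ splits $\calC$ as the product of the universal tensor $\infty$-categories under $\calC$ in which $e=1$ and in which $e=0$. All of these functors $\calC\to\calC'$ are \emph{epimorphisms}: a factorization through $\calC'$ is unique if it exists. For $\fd_\calX$ this follows from the one-dimensional cobordism hypothesis.

If $\calJ$ is a small $\infty$-category with finite coproducts, we write $\calP(\calJ)=\Fun^\times(\calJ^\op,\Spt)$. This is the stable presentable $\infty$-category freely generated by $\calJ$, subject to preserving finite coproducts. If $\calJ$ is symmetric monoidal and $\otimes$ distributes over finite coproducts, then $\calP(\calJ)$ has the same universal property as a tensor $\infty$-category \cite[\S4.8]{ha}.

\subsection{Formalisms}

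Let $\calS$ be a small category with finite limits. Let $P$ be a class of morphisms which contains the isomorphisms and is closed under composition and pullback.

\begin{Def}[\cite{dg}]
A \emph{pullback formalism} on $(\calS,P)$ is a functor $D$ from $\calS^\op$ to symmetric monoidal $\infty$-categories such that, for $p\in P$, the functor $p^*$ has a left adjoint $p_\sharp$ satisfying base change and the projection formula. A morphism of pullback formalisms is a natural transformation which commutes with the functors $p_\sharp$.

By a \emph{formalism} we mean a pullback formalism with values in tensor $\infty$-categories and tensor functors. Morphisms of formalisms are required to consist of tensor functors.
\end{Def}

\begin{thm}[{\cite[\S3]{dg}}]\label{thm:dg}
Let $P_X\subseteq\calS_{/X}$ be the full subcategory of maps in $P$, with its cartesian monoidal structure. Then $X\mapsto P_X$ is the initial pullback formalism. Its morphism to $D$ sends $p:Y\to X$ to $p_\sharp\one\in D(X)$.
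\end{thm}

\begin{lem}[Extension of scalars]\label{lem:scalars}
Let $D$ be a formalism and $D(\ast)\to\calC$ a tensor functor. Then $D_\calC(X)=D(X)\otimes_{D(\ast)}\calC$ is a formalism. A morphism $D_\calC\to D'$ is the same as a morphism $D\to D'$ together with a factorization of $D(\ast)\to D'(\ast)$ through $\calC$.
\end{lem}
\begin{proof}
For $p:Y\to X$ in $P$, the projection formula says that the adjunction $p_\sharp\dashv p^*$ is $D(X)$-linear. It therefore extends to a $D_\calC(X)$-linear adjunction. Since $D_\calC$ is the pushout of $D$ along a map of constant functors, it has the stated universal property for natural transformations. It remains to check base change, and that the extension of a morphism still commutes with the $p_\sharp$. Each of these asks that a $\calC$-linear transformation between colimit-preserving $\calC$-linear functors on $D_\calC(Y)$ be invertible. This may be tested on the image of $D(Y)$, where it holds by hypothesis.
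\end{proof}

\section{Duals and Local Rings}\label{sec:split}

In this section we combine the computations of Section \ref{sec:rings} with descent. We first obtain a three-fold splitting for any locally ringed $\infty$-topos. We then determine the effect of adjoining duals to a category in which all diagonals split, which will later describe the third factor.

\subsection{Canonical splittings}

Let $\calB$ be an $\infty$-topos and $R$ a $0$-truncated commutative ring object of $\calB$. For $\varphi:X\to R$, let $X_\varphi\subseteq X$ be the preimage of the subobject of units $R^\times\subseteq R$. We assume that $R$ is \emph{local}, meaning that $X_0=\emptyset$ and $X_{\varphi+\psi}\subseteq X_\varphi\cup X_\psi$. A subobject $U\subseteq X$ is \emph{open} if, on each member of some cover of $X$, it is a finite union of subobjects of the form $X_\varphi$.

\begin{Def}
A \emph{realization} of $\calB$ is a symmetric monoidal, colimit-preserving functor $F:(\calB,\times)\to\calC$ to a tensor $\infty$-category. Equivalently, it is a tensor functor out of the stabilization of $\calB$. Its \emph{Tate sphere} is the cofiber $T=FR/FR^\times$, and $z:\one\to T$ denotes the image of $[0]$.
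\end{Def}

For $X\in\calB$, put $\calC_X=\calB_{/X}\otimes_\calB\calC$. Then $F$ extends to a realization $F_X:\calB_{/X}\to\calC_X$. As in Lemma \ref{lem:scalars}, for every $p:Y\to X$ the functor $p^*:\calC_X\to\calC_Y$ has a $\calC_X$-linear left adjoint $p_\sharp$, and $p_\sharp F_Y(W)=F_X(W)$. In particular the ring of scalars of $\calC_X$ is $H^0(X)=\pi_0\calC(FX,\one)$.

\begin{prop}\label{prop:discrete}
Let $F$ be a realization with $FR$ dualizable. The following are equivalent:
\begin{enumerate}
\item $\lambda=0$.
\item For every open $U\subseteq X$, the map $F_X(U)\to\one$ has a retraction in $\calC_X$.
\item The map $z:\one\to T$ has a retraction.
\end{enumerate}
In this case there are idempotents $e_U\in H^0(X)$ whose images on $FX$ are the objects $FU$. They are compatible with pullback, finite unions and finite intersections.
\end{prop}
We call such a realization \emph{discrete}.
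\begin{proof}
Let $K_U$ be the cofiber of $F_X(U)\to\one$. Since $U\times_XU=U$, we have $K_U\otimes F_X(U)=0$. Since the union of two subobjects is their pushout over their intersection, $K_{U\cup V}=K_U\otimes K_V$. If $F_X(U)\to\one$ splits, let $e_U$ be the projector onto $F_X(U)$. It is the unique scalar which acts as $1$ on $F_X(U)$ and as $0$ on $K_U$. So (2) implies the last two sentences of the proposition.

$(1)\Rightarrow(2)$. Replacing $F$ by $F_X$, we may assume that $X=\ast$. Suppose first that $U=X_\varphi$, and write $K=K_U$. Put $w(y)=1-\varphi y$, and let $t:\one\to FR$ be the transfer of $y\mapsto y+w(y)$, so that $\varepsilon t=u(\varphi)$. Compose the equation of Lemma \ref{lem:fix} with $(y,y')\mapsto(y,y'-y)$ and then with $\id\otimes u$. The result is
\begin{equation}\label{eq:support}
m_{u(w)}\circ t=u(0)\cdot t=0 .
\end{equation}
Since $w+\varphi y=1$ and $R$ is local, $R$ is the union of $R_w$ and $U\times R$. As $K\otimes FU=0$, the map $K\otimes F(R_w)\to K\otimes FR$ is an equivalence. By Proposition \ref{prop:unit}, the element $u(w)$ acts invertibly on $F(R_w)$. Hence $\id_K\otimes m_{u(w)}$ is an automorphism of $K\otimes FR$, and \eqref{eq:support} gives $\id_K\otimes t=0$.

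So the scalar $u(\varphi)=\varepsilon t$ acts as zero on $K$. By Proposition \ref{prop:unit} it acts invertibly on $FU$. The boundary map $K\to\Sigma FU$ commutes with this scalar, and is therefore zero. Thus $FU\to\one$ splits.

If $\one\to K_U$ and $\one\to K_V$ have sections, then so does their tensor product. This settles finite unions. For a general open $U$, observe that $FU\to\one$ splits if and only if the internal mapping object $[K_U,FU]$ vanishes. Indeed, its vanishing kills the boundary map, and conversely $e_U$ acts on it both as $0$ and as $1$. Let $\{p_i:X_i\to X\}$ be a cover. The functors $p_i^*$ preserve internal mapping objects, by the projection formula. They are jointly conservative, because $\one$ is a colimit of objects $FY$ with $Y$ mapping to some $X_i$. So the question is local, and we are done.

$(2)\Rightarrow(3)$. The element $1-e_{R^\times}:FR\to\one$ vanishes on $FR^\times$, so it factors through $T$. Its value at $0$ is $1$, because the preimage of $R^\times$ under $0$ is empty.

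$(3)\Rightarrow(1)$. The image of $[1]$ in $T$ is zero, so $\lambda z=0$ by Proposition \ref{prop:lambda}. Now compose with a retraction of $z$.
\end{proof}

\begin{thm}\label{thm:split}
Let $F:\calB\to\calC$ be a realization such that $FR$ and $T$ are dualizable. Then
\[
\calC\simeq\calC_\mot\times\calC_\bir\times\calC_\disc,
\]
where the three projections are the universal tensor functors out of $\calC$ after which, respectively,
\begin{enumerate}
\item $\varepsilon:FR\to\one$ is an equivalence and $T$ is invertible;
\item $\varepsilon:FR\to\one$ is an equivalence and $T=0$;
\item $F$ is discrete.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:lambda}, the idempotent $\lambda$ splits off $\calC_\disc$, and the complementary factor is the universal one in which $\varepsilon$ is invertible. So assume that $\lambda=1$.

The object $T\otimes T$ is the cofiber of $FW\to F(R^2)$, where $W=(R^\times\times R)\cup(R\times R^\times)$. Since $R$ is local, the subobject $W$ is preserved by invertible matrices. The elementary matrices with a fixed off-diagonal position therefore define a map $FR\otimes T\otimes T\to T\otimes T$. As $[0]=[1]$, both standard generators of $\mathrm{SL}_2(\ZZ)$ act as the identity on $T\otimes T$. The braiding is induced by the transposition matrix, which differs from $\mathrm{diag}(-1,1)$ by an element of $\mathrm{SL}_2(\ZZ)$. So Lemma \ref{lem:tt} applies, with $\nu$ induced by $-1$. The idempotent $d^2$ equals $1$ exactly when $T$ is invertible, and equals $0$ exactly when $T=0$.
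\end{proof}

\subsection{Initial objects: Mackey functors}

\begin{Def}
A small category $\calE$ is \emph{decidable} if it has finite limits, has disjoint finite coproducts which are stable under pullback, and every diagonal $X\to X\times X$ is the inclusion of a summand. We put $\Mack(\calE)=\calP(\Span(\calE))$, with the tensor product induced by the product of $\calE$.
\end{Def}

The slices of a decidable category are decidable. Every object of $\Span(\calE)$ is self-dual. The endomorphism spectrum of the unit of $\Mack(\calE)$ is the group completion of the groupoid $(\calE^\simeq,\amalg)$.

We consider formalisms on $\calE$ with $P$ the class of all maps. Such a formalism is \emph{extensive} if it carries finite coproducts to products, and it \emph{has duals} if every object $f_\sharp\one$ is dualizable.

\begin{thm}\label{thm:mackey}
Let $\calE$ be decidable. Then $X\mapsto\Mack(\calE_{/X})$ is the initial extensive formalism with duals on $\calE$. Moreover, $\fd_\calE\calP(\calE)\simeq\Mack(\calE)$.
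\end{thm}

The proof uses ambidexterity \cite{hl}, which we recall. Let $\calA$ be a small ordinary category with a terminal object $\ast$. Let $Q$ be a wide subcategory whose maps admit pullbacks, and which is closed under pullbacks and diagonals. Let $D$ be a functor from $\calA^\op$ to $\infty$-categories such that the functors $q^*$, for $q\in Q$, have left adjoints $q_\sharp$ satisfying base change. A map $q\in Q$ is \emph{ambidextrous} if a certain transformation $\nu_q:q^*q_\sharp\to\id$ is defined and is the counit of an adjunction. For an isomorphism, $\nu_q$ is the inverse of the unit. If the diagonal $\Delta$ of $q$ is ambidextrous, with resulting unit $\id\to\Delta_\sharp\Delta^*$, then $\nu_q$ is the composite
\[
q^*q_\sharp\simeq(p_1)_\sharp p_2^*\longrightarrow(p_1)_\sharp\Delta_\sharp\Delta^*p_2^*\simeq\id .
\]

\begin{thm}[{\cite[Theorem A]{cll}, for presheaves on $\calA$}]\label{thm:cll}
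Suppose that every map in $Q$ is ambidextrous for $D$. Consider natural transformations from $A\mapsto\Span(Q_{/A})$ to $D$ which commute with the left, or equivalently the right, adjoints of the functors $q^*$. Evaluation at $\id_\ast$ is an equivalence from the $\infty$-category of such transformations to $D(\ast)$.
\end{thm}

The next lemma is a relative of Houston's theorem that duals force finite coproducts to be biproducts \cite{houston}. See \cite{cnossen} for other relations between duality and ambidexterity.

\begin{lem}\label{lem:ambi}
If $D$ is an extensive formalism with duals on a decidable category $\calE$, then every map $f:Y\to X$ of $\calE$ is ambidextrous.
\end{lem}
\begin{proof}
For a summand inclusion $i$, the functor $i^*$ is a projection from a product of pointed $\infty$-categories. So $i$ is ambidextrous, and the unit $\id\to i_\sharp i^*$ is the projection onto a direct summand. The diagonal of $f$ is a summand inclusion. Hence $\nu_f$ is defined, and it is the projection onto the summand corresponding to the diagonal of $Y\times_XY$.

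Let $F_X:\calE_{/X}\to D(X)$ be the functor of Theorem \ref{thm:dg}. Put $H=F_X(Y)=f_\sharp\one$, and let $t:\one\to H$ be the transfer of $\id_Y$. Then $f^*t$ is the transfer of the identity of $f^*H=F_Y(Y\times_XY)$. Let $\delta:f^*H\to\one$ be the projection onto the diagonal summand $F_Y(Y)=\one$. As an element of $H^0(Y\times_XY)$, it equals $1$ on the diagonal and $0$ on the complement. Thus $m_\delta$ is a projector with image $\one$, and
\begin{equation}\label{eq:delta}
\delta\circ f^*t=\tr(m_\delta)=1 .
\end{equation}

Define $\eta_M=t\otimes\id:M\to H\otimes M\simeq f_\sharp f^*M$. We check the triangle identities for $\eta$ and $\nu_f$. The first composite is
\[
f^*M\xrightarrow{f^*t\otimes\id}f^*H\otimes f^*M\xrightarrow{\delta\otimes\id}f^*M .
\]
For the second, let $g:Y\times_XY\to X$ be the structure map. Computing $g_\sharp p_2^*N$ by way of either projection gives the equivalences $f_\sharp f^*f_\sharp N\simeq H\otimes f_\sharp N\simeq f_\sharp(f^*H\otimes N)$. The projection of $g_\sharp p_2^*N$ onto its diagonal summand is $f_\sharp\nu_f$ on the left and $f_\sharp(\delta\otimes\id)$ on the right. So the second composite is $f_\sharp$ applied to
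\[
N\xrightarrow{f^*t\otimes\id}f^*H\otimes N\xrightarrow{\delta\otimes\id}N .
\]
Both composites are identities by \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mackey}]
Let $D$ be an extensive formalism with duals.

\textbf{Step 1:} There is a unique morphism of pullback formalisms $\Span(\calE_{/-})\to D$.

To take account of tensor products, we enlarge the indexing category. Let $\calA$ be the category of finite families $(X_i)_{i\in I}$ of objects of $\calE$. A morphism $(Y_j)_{j\in J}\to(X_i)_{i\in I}$ consists of a partially defined map $\alpha$ from $I$ to $J$, together with maps $f_i:Y_{\alpha(i)}\to X_i$ for $i$ in the domain of $\alpha$. By \cite[Theorem 2.4.3.18 and Proposition 2.4.1.7]{ha}, functors from $\calE^\op$ to symmetric monoidal $\infty$-categories embed fully faithfully into functors from $\calA^\op$ to $\infty$-categories. The image $D^\natural$ of $D$ sends $(X_i)$ to $\prod_iD(X_i)$, and sends the morphism above to
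\[
(M_i)_{i\in I}\longmapsto\Big(\bigotimes_{\alpha(i)=j}f_i^*M_i\Big)_{j\in J}.
\]

Let $Q$ consist of the morphisms for which $\alpha$ is a bijection. The pullback of $(q_i:X_i'\to X_i)_i$ along the morphism above is the family with entries $Y_j\times_{\prod X_i}\prod X_i'$, the products being taken over $\alpha^{-1}(j)$. So $Q$ is closed under pullbacks and diagonals. Moreover $Q_{/(X_i)}\simeq\prod_i\calE_{/X_i}$, and $\Span(Q_{/-})$ is the functor $\Span(\calE_{/-})^\natural$.

The functor $\prod q_i^*$ has the left adjoint $\prod(q_i)_\sharp$. These adjoints satisfy base change in $\calA$, by base change and the projection formula for $D$. The transformation $\nu$ for $(q_i)$ is the product of the $\nu_{q_i}$, so all maps in $Q$ are ambidextrous by Lemma \ref{lem:ambi}. The terminal object of $\calA$ is the empty family, on which $D^\natural$ is contractible. The claim now follows from Theorem \ref{thm:cll}.

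\textbf{Step 2:} We pass to spectra.

Let $\calJ(X)$ be either $\calE_{/X}$ or $\Span(\calE_{/X})$. Its functors $f^*$, $f_\sharp$ and $\otimes$ preserve finite coproducts in each variable, so $\calP\calJ$ is an extensive formalism. Both in $\calJ$ and in any extensive formalism, finite coproducts are computed by pushing forward along the maps $X\amalg\dots\amalg X\to X$. Hence a morphism from $\calJ$ to an extensive formalism preserves finite coproducts, and extends uniquely to $\calP\calJ$. The extension commutes with the $f_\sharp$, as one checks on generators.

By Step 1, $\Mack(\calE_{/-})$ therefore has a unique morphism to $D$. It has duals, so the first statement is proved. By Theorem \ref{thm:dg}, the same argument shows that $\calP(\calE_{/-})$ is the initial extensive formalism.

\textbf{Step 3:} We compare two initial objects.

Extend the scalars of $\calP(\calE_{/-})$ along $\calP(\calE)\to\fd_\calE\calP(\calE)$. The result is extensive. It has duals, because the graph of a map $Y\to X$ exhibits $Y$ as a summand of $X\times Y$ over $X$. By Lemma \ref{lem:scalars} it is initial among extensive formalisms with duals. So it is equivalent to $\Mack(\calE_{/-})$, and evaluation at $\ast$ gives the second statement.
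\end{proof}

\section{Application to Motivic Homotopy Theory}\label{sec:motivic}

In this section we prove the main result, Theorem \ref{thm:main}, and its variants over a single base. The base schemes $S$ and $B$ are noetherian of finite dimension. We write $\Sch_S$ for the category of separated $S$-schemes of finite type, and $\Sm_S$ for the full subcategory of smooth ones.

\subsection{The three factors}

The $\infty$-topos of Nisnevich sheaves on $\Sm_S$ is locally ringed by $\aff^1$. Let $\N(S)$ be its stabilization. A realization is the same as a symmetric monoidal functor on $\Sm_S$ which sends $\emptyset$ to $0$ and Nisnevich squares to pushouts. We often write $Y$ for the image of a scheme $Y$. By excision $T\simeq\pjv^1/\aff^1$, so if two of the objects $\aff^1$, $\pjv^1$, $T$ are dualizable, then so is the third. Put
\[
\SH^{S^1}(S)=\N(S)/(\aff^1,0),\qquad\SH(S)=\SH^{S^1}(S)[T^{-1}],\qquad\Bir(S)=\SH^{S^1}(S)/T,
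\]
where $(Y,y)$ denotes the cofiber of $[y]:\one\to Y$. In $\SH^{S^1}(S)$ we have $T\simeq(\pjv^1,\infty)$, and $\SH(S)$ is the usual stable motivic category \cite{robalo}. Over a perfect field, homotopy purity shows that killing $T$ amounts to inverting dense open immersions, as in the theory of birational motives \cite{ks}. We use this fact only to explain the name.

\begin{Def}
A \emph{stratification} of $X\in\Sch_S$ is a map $\coprod X_\alpha\to X$, where the $X_\alpha$ are finitely many locally closed subschemes which partition the underlying set of $X$. Let $\gamma:\Sch_S\to\Cons_S$ be the localization at the stratifications.
\end{Def}

\begin{lem}\label{lem:cons}
The category $\Cons_S$ is decidable, and it is also the $\infty$-categorical localization. The functor $\gamma$ preserves finite limits and finite coproducts, and $(\Cons_S)_{/X}\simeq\Cons_X$. Every map $Y\to X$ in $\Cons_S$ is a summand inclusion $Y\to X\times\aff^n$ followed by the projection.
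\end{lem}
\begin{proof}
Stratifications are monomorphisms, and are closed under composition and pullback. So they admit a calculus of right fractions. In either localization, the mapping space from $Y$ to $X$ is the filtered colimit of the sets $\Sch_S(Y',X)$ over the stratifications $Y'\to Y$ \cite[\S7.2]{cisinski}. The statements about limits, coproducts and slices follow from this formula. An immersion is part of a stratification, so it becomes a summand inclusion. This applies in particular to diagonals.

Any $Y$ has a stratification by affine schemes lying over affine open subsets of $S$. Each stratum admits an immersion into an affine space over $S$, and the images can be made disjoint by using further coordinates with values $0$ and $1$. Thus $Y$ is a summand of some $\aff^n$. For a map $Y\to X$, the graph is a summand of $X\times Y$, and hence of $X\times\aff^n$.
\end{proof}

The isomorphisms of $\Cons_S$ are the piecewise isomorphisms. So the ring of scalars of $\Mack(\Cons_S)$ is the Grothendieck ring $K_0(\mathrm{Var}_S)$. Over a field, the endomorphism spectrum of the unit is Zakharevich's spectrum $K(\mathrm{Var})$ \cite{zakharevich}, by its description as a group completion in \cite{klmms}. A Nisnevich square becomes, in $\Cons_S$, the pushout of a summand inclusion. Hence $\gamma$ induces tensor functors
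\[
\N(S)\to\calP(\Cons_S)\to\Mack(\Cons_S).
\]
They make $z:\one\to T$ an equivalence, because $\aff^1=\Gm\amalg\{0\}$ in $\Cons_S$.

\begin{Def}
A \emph{formalism over $B$} is a formalism on $\Sch_B$, with $P$ the class of smooth maps. It \emph{has localization} if, for every closed immersion $i:Z\to X$ with open complement $j:U\to X$, the functor $i^*$ induces an equivalence $D(X)/j_\sharp\one\simeq D(Z)$.
\end{Def}

This is the usual axiom: $D(\emptyset)=0$, the functor $i_*$ is fully faithful, and $j_\sharp j^*\to\id\to i_*i^*$ is a cofiber sequence. It is preserved by extension of scalars. It holds for $\SH^{S^1}$ by the theorem of Morel and Voevodsky (\cite[\S3, Theorem 2.21]{mv}, \cite[\S4.5.3]{ayoub}), and therefore for $\SH$ and $\Bir$.

\begin{lem}\label{lem:N}
A formalism $D$ over $B$ with localization receives a unique morphism from $\N$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:dg} and the universal property of $\N(X)$, it suffices to show that the functors $\Sm_X\to D(X)$ are realizations; compatibility with the $p_\sharp$ can then be checked on generators. The empty scheme goes to $0$, since $D(\emptyset)=0$. For a Nisnevich square over $Y$, given by an open $U\subseteq Y$ and an \'etale $V\to Y$, we may work in $D(Y)$. Restriction to $U$ and restriction to its reduced complement are jointly conservative. After either restriction, two parallel sides of the square are equivalences.
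\end{proof}

In particular, if $\aff^1$ is dualizable in $D(B)$, then each $D(X)$ has a scalar $\lambda$, and these are compatible with pullback. The following theorem identifies the discrete factor.

\begin{thm}\label{thm:discrete}
\begin{enumerate}
\item The formalism $X\mapsto\Mack(\Cons_X)$ is initial among formalisms over $B$ with localization in which $\aff^1$ is dualizable and $\lambda=0$.
\item The functor $\N(S)\to\Mack(\Cons_S)$ is the universal tensor functor after which $\aff^1$ is dualizable, $\lambda=0$, and $T$ is invertible.
\end{enumerate}
\end{thm}

We postpone the proof to Section \ref{sec:proof}, and first draw the consequences.

\subsection{Universal properties}

\begin{thm}\label{thm:main}
Among formalisms over $B$ with localization in which $\aff^1$ and $\pjv^1$ are dualizable, there is an initial one, namely
\[
X\longmapsto\SH(X)\times\Bir(X)\times\Mack(\Cons_X).
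\]
\end{thm}
\begin{proof}
Call this product $I$. It has localization, and $\aff^1$ and $\pjv^1$ are dualizable in it. Let $D$ be another such formalism. Applying Theorem \ref{thm:split} to $D(B)$ and extending scalars, we get a decomposition $D\simeq D_\mot\times D_\bir\times D_\disc$ into formalisms with localization. For $I$, this is the given decomposition. By Lemma \ref{lem:scalars}, a morphism $I\to D$ is therefore the same as three morphisms
\[
\SH\to D_\mot,\qquad\Bir\to D_\bir,\qquad\Mack(\Cons_{(-)})\to D_\disc .
\]
Now $\SH$ and $\Bir$ are the extensions of scalars of $\N$ along the epimorphisms $\N(B)\to\SH(B)$ and $\N(B)\to\Bir(B)$. So the first two morphisms exist uniquely by Lemmas \ref{lem:N} and \ref{lem:scalars}. The third exists uniquely by Theorem \ref{thm:discrete}(1).
\end{proof}

\begin{cor}\label{cor:six}
Let $D$ be a formalism over $B$ with localization, in which $T$ is invertible and $\pjv^1$ is dualizable. Then $D\simeq D_\mot\times D_\disc$, where $D_\mot$ is $\aff^1$-invariant and
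\[
D_\disc(X)\simeq D_\disc(Z)\times D_\disc(X\setminus Z)
\]
for every closed $Z\subseteq X$. The initial such formalism is $\SH\times\Mack(\Cons_{(-)})$. If every idempotent of $H^0(\pjv^1_B)$ has the same value at $0$ and at $\infty$, then $D$ is $\aff^1$-invariant.
\end{cor}
\begin{proof}
The object $\aff^1$ is dualizable, and $D_\bir=0$ because $T$ is both zero and invertible there. This gives the decomposition and the initial object. In $D_\mot$, the projection formula gives $p_\sharp p^*\simeq\id$ for $p:\aff^1_X\to X$, which is $\aff^1$-invariance. The formula for $D_\disc$ is \eqref{eq:split} below. Finally, extend the idempotent $1-e_{\pjv^1\setminus0}$ of the discrete factor by zero. Its values at $0$ and $\infty$ are $1-\lambda$ and $0$.
\end{proof}

\begin{eg}
The hypotheses of Corollary \ref{cor:six} hold for any stable presentable six-functor formalism with localization in which proper maps are cohomologically proper and smooth maps are cohomologically smooth, in the sense of \cite{scholze}. Indeed, for smooth $p$ one has $p_\sharp=p_!(\omega_p\otimes-)$ with $\omega_p$ invertible. If $i$ is the zero section of $p:\aff^1_B\to B$, then $T\simeq p_\sharp i_*\one\simeq i^*\omega_p$ is invertible. Smooth proper schemes are dualizable by Poincar\'e duality.
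\end{eg}

\begin{thm}\label{thm:absolute}
There are equivalences of tensor $\infty$-categories under $\N(S)$:
\begin{enumerate}
\item $\fd_{\aff^1}\big(\N(S)[(\pjv^1,\infty)^{-1}]\big)\simeq\fd_{\aff^1}\mathsf{MS}_S\simeq\SH(S)$;
\item $\fd_{\pjv^1}\big(\N(S)[T^{-1}]\big)\simeq\SH(S)\times\Mack(\Cons_S)$;
\item $\fd_{\pjv^1}\SH^{S^1}(S)\simeq\SH(S)\times\Bir(S)$.
\end{enumerate}
If $S$ is the spectrum of a field of characteristic zero, then (1) and (2) remain true when duals are adjoined for all smooth schemes.
\end{thm}
\begin{proof}
For (1), let $F:\N(S)\to\calC$ make $\aff^1$ dualizable and $(\pjv^1,\infty)$ invertible. We claim that $\lambda=1$. Passing to the factor where $\lambda=0$, we must show that $\calC=0$. For $a\in\{0,1\}$, the idempotent $1-e_{\pjv^1\setminus a}$ vanishes at $\infty$, so it defines a map $n_a:(\pjv^1,\infty)\to\one$. For $b\in\{0,1\}$, the scalar $n_a[b]$ is $1$ if $a=b$ and $0$ otherwise. The endomorphism $[0]n_0$ of the invertible object $(\pjv^1,\infty)$ is a scalar $c$. Then $c=n_0[0]n_0[0]=1$ and $c=n_1[0]n_0[1]=0$, so $\calC=0$.

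Thus $F$ contracts $\aff^1$, and so factors through $\SH(S)$. Conversely, $\aff^1$ is dualizable and $(\pjv^1,\infty)$ is invertible in $\SH(S)$. The category $\mathsf{MS}_S$ is the localization of $\N(S)[(\pjv^1,\infty)^{-1}]$ which imposes elementary blowup excision, and this excision holds in $\SH(S)$ \cite{ahi,atiyah}. This proves (1).

For (2) and (3), apply Theorem \ref{thm:split} to $\fd_{\{\aff^1,\pjv^1\}}\N(S)$. By their universal properties, its first two factors are $\SH(S)$ and $\Bir(S)$. Inverting $T$ kills the second factor, and turns the third into $\Mack(\Cons_S)$ by Theorem \ref{thm:discrete}(2). Contracting $\aff^1$ instead kills the third factor.

For the last statement, all smooth schemes are dualizable in $\Mack(\Cons_S)$, and they are dualizable in $\SH$ of a field of characteristic zero by \cite{riou}.
\end{proof}

\begin{cor}\label{cor:weil}
Let $k$ be a field and $K$ an algebraically closed field. Let $F$ be a realization of $\Sm_k$ in the derived $\infty$-category of $K$. Suppose that the total homology of $F\pjv^1$ is finite-dimensional, and that of $T$ is one-dimensional. Then exactly one of the following holds:
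\begin{enumerate}
\item $F$ factors through $\SH(k)$.
\item There is a finite field $\FF\supseteq k$ such that $FX\simeq K[X(\FF)]$, naturally in $X$.
\end{enumerate}
\end{cor}
\begin{proof}
The ring $K$ has no nontrivial idempotents, so $F$ factors through exactly one of the two factors in Theorem \ref{thm:absolute}(2). Suppose that it is the second, so that $F$ extends to $\Cons_k$. For $X\in\Cons_k$, the homology $A$ of $(FX)^\vee$ is a finite-dimensional graded-commutative $K$-algebra. Since the diagonal of $X$ is a summand, the kernel of $A\otimes A\to A$ is generated by an idempotent. Let $\mathfrak m$ be a maximal homogeneous ideal. The image of this kernel in $A\otimes A/\mathfrak m=A$ is $\mathfrak m$, so $\mathfrak m=\mathfrak m^2$. Hence every local factor of $A$ is $K$, and $FX=K[\Pi X]$ for the finite set $\Pi X=\Spec A$.

The functor $\Pi$ preserves finite products and finite coproducts. So it preserves pullbacks of summand inclusions, hence equalizers, hence all finite limits. Therefore $\FF=\Pi\aff^1$ is a finite $k$-algebra, and $\Pi X=X(\FF)$ naturally for affine $X$. The stratification $\aff^1=\Gm\amalg\{0\}$ shows that $\FF$ is a field. Every stratification has an affine refinement, so the formula extends to all $X$. This functor does not contract $\aff^1$, so the two cases exclude each other.
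\end{proof}

\begin{rmk}
If $S$ is nonempty, then neither of the additional factors is zero. Choose a geometric point $s$ of $S$. The Euler characteristic of the fiber over $s$ shows that $K_0(\mathrm{Var}_S)\neq0$. The functor $Y\mapsto\Sigma^\infty_+\pi_0(Y_s)$ is a realization, because a dense open subset of a smooth variety has the same set of components. It factors through $\Bir(S)$. Its values on smooth schemes are finite spectra, so the birational factor survives even if all smooth schemes are made dualizable.

We have not computed the discrete factor of $\fd_{\{\aff^1,\pjv^1\}}\N(S)$ itself, where neither localization nor invertibility of $T$ is imposed. It can differ from $\Mack(\Cons_S)$. For example, over $\FF_q$ the realization $Y\mapsto\Sigma^\infty_+Y(\FF_q[\epsilon]/\epsilon^2)$ is discrete, and its Tate sphere has rank $q$.
\end{rmk}

\subsection{The proof of Theorem \ref{thm:discrete}}\label{sec:proof}

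Both parts are reduced to Theorem \ref{thm:mackey}. In the first, localization makes the formalism invert stratifications. In the second, we have only smooth schemes to begin with, and the other objects of $\Cons_S$ must be cut out of them by idempotents.

\begin{proof}[Proof of Theorem \ref{thm:discrete}(1)]
Let $D$ be a formalism with localization in which $\aff^1$ is dualizable and $\lambda=0$. Let $Z\subseteq X$ be a closed subscheme with open complement $j:U\to X$. Proposition \ref{prop:discrete}, applied to $\N(X)\to D(X)$, shows that $j_\sharp\one$ is a summand of $\one$. The corresponding factor of $D(X)$ is the image of the fully faithful functor $j_\sharp$, and the complementary factor is $D(X)/j_\sharp\one$. So restriction is an equivalence
\begin{equation}\label{eq:split}
D(X)\simeq D(Z)\times D(U).
\end{equation}
In particular, $D$ carries finite coproducts to products and inverts surjective closed immersions.

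We claim that $D$ inverts every stratification $X'\to X$. If $X$ is nonempty, some stratum contains a nonempty open subset $U$ of $X$. Let $Z$ be its reduced complement. Then $X'_U\to U$ is a surjective closed immersion, and $X'_Z\to Z$ is inverted by noetherian induction. The claim follows from \eqref{eq:split} for $X$ and for $X'$. Thus $D$ factors uniquely through $\Cons_B^\op$.

For summand inclusions in $\Cons_B$, and for projections $X\times\aff^n\to X$, the left adjoints $f_\sharp$ exist and satisfy base change and the projection formula. Indeed, up to isomorphism these maps and their pullback squares come from smooth maps and pullback squares in $\Sch_B$. By Lemma \ref{lem:cons}, the same then holds for every map $f$ of $\Cons_B$. Moreover $f_\sharp\one$ is a summand of a tensor power of $\aff^1$, so it is dualizable. The same factorization shows that a morphism of formalisms over $B$ commutes with all the $f_\sharp$.

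Conversely, an extensive formalism with duals on $\Cons_B$ restricts to a formalism over $B$ satisfying \eqref{eq:split}, which therefore has localization. In it $z$ is an equivalence, so $\lambda=0$. We have identified the $\infty$-category of formalisms in the statement with that of extensive formalisms with duals on $\Cons_B$. Theorem \ref{thm:mackey} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}(2)]
Every object of $\Cons_S$ is a summand of an affine space. So by Theorem \ref{thm:mackey}, a tensor functor $\Mack(\Cons_S)\to\calC$ is the same as a symmetric monoidal functor $G:\Cons_S\to\calC$ which preserves finite coproducts and makes $\aff^1$ dualizable. The restriction of $G$ to $\Sm_S$ is a realization in which $z$ is an equivalence, so that $\lambda=0$ and $T$ is invertible. Let $F$ be any discrete realization with $T$ invertible. We must show that $F$ extends uniquely to such a functor $G$.

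\textbf{Step 1:} For a closed immersion $Z\subseteq X$ in $\Sm_S$, the map $FZ\oplus F(X\setminus Z)\to FX$ is an equivalence.

Let $n$ be a retraction of $z$. The endomorphism $\id-zn$ of $T$ is a scalar $c$, and $c=n(cz)=0$. So $z$ is an equivalence. Our claim says that $FZ\to FX/F(X\setminus Z)$ is an equivalence. This is Zariski local on $X$, and it is unaffected by passing to a Nisnevich neighborhood of $Z$. Locally, $Z\subseteq X$ and the zero section $Z\subseteq Z\times\aff^r$ have a common Nisnevich neighborhood \cite[\S3, Lemma 2.28 and its proof]{mv}. For the zero section, the map in question is $\id_{FZ}\otimes z^{\otimes r}$.

\textbf{Step 2:} We pass to an ordinary category.

Let $\calK$ be the $\infty$-category of cocommutative coalgebras in $\calC$. Its finite products are tensor products, and its finite coproducts are direct sums. Symmetric monoidal functors from a cartesian monoidal category to $\calC$ are the same as product-preserving functors to $\calK$ \cite[\S\S2.4.3, 3.2.4]{ha}, and we regard $F$ and $G$ in this way. We use the standard facts about idempotents in commutative algebras, applied in $\calC^\op$. Namely, the summands of $A\in\calK$ correspond to the idempotents $e$ of the ring $\pi_0\calC(A,\one)$. A summand inclusion is a monomorphism, and a map to $A$ factors through it exactly when $e$ pulls back to $1$.

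For $X\in\Sm_S$, the lattice homomorphism $U\mapsto e_U$ extends uniquely to the Boolean algebra of constructible subsets $Z\subseteq X$. Let $F(X,Z)$ be the corresponding summand of $FX$. These summands are compatible with pullback. Hence a map $f:X\to X'$ with $f(Z)\subseteq Z'$ restricts uniquely to a map $f_*:F(X,Z)\to F(X',Z')$. By Step 1, if $Y\subseteq X$ is a smooth locally closed subscheme, then $FY\simeq F(X,Y)$. It follows that $F(Y,Z)\simeq F(X,Z)$ for $Z\subseteq Y$.

In particular, the diagonal of $FX$ is a summand inclusion. So $FX$ and its summands are $0$-truncated objects of $\calK$, and the same is true of the values of any $G$. The $0$-truncated objects form an ordinary category, in which we work from now on.

\textbf{Step 3:} Regard constructible subsets as objects of $\Cons_S$, and let $f,g:X\to X'$ carry $Z$ into $Z'$. Then:
\begin{enumerate}
\item[(a)] If $f$ and $g$ induce the same map $Z\to Z'$ in $\Cons_S$, then $f_*=g_*$.
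\item[(b)] If $f$ induces an isomorphism $Z\to Z'$ in $\Cons_S$, then $f_*$ is an isomorphism.
\end{enumerate}

In (a), the map $(f,g)$ carries $Z$ into the diagonal $\Delta$. So it sends $F(X,Z)$ into $F(X'\times X',\Delta)=FX'$, on which the two projections agree.

For (b), we first show that $f_*$ has a left inverse. We may partition $Z$ and $Z'$ compatibly, and replace $X$ and $X'$ by open neighborhoods of the pieces. So we may assume that there is an immersion $\iota:X\to\aff^n_S$, that $X'$ is affine, that $Z'$ is a closed subscheme of $X'$, and that the inverse of $f$ is a morphism of schemes $Z'\to X$. Its composite with $\iota$ extends to a morphism $s:X'\to\aff^n_S$. By (a) we have $s_*f_*=\iota_*$, and $\iota_*:F(X,Z)\to F(\aff^n_S,\iota Z)$ is an isomorphism. This gives the left inverse. Now $s$ also satisfies the hypothesis of (b), so $s_*$ has a left inverse as well as a right inverse. Hence $s_*$ is invertible, and so is $f_*$.

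\textbf{Step 4:} We construct the extension.

The category $\Cons_S$ is equivalent to the category whose objects are the pairs $(X,Z)$ and whose morphisms are the maps $h:Z\to Z'$ in $\Cons_S$. The graph of $h$ is a constructible subset $\Gamma\subseteq X\times X'$ which projects isomorphically to $Z$. Put $G(X,Z)=F(X,Z)$, and use (b) to define $Gh$ as the composite
\[
F(X,Z)\xleftarrow{\ \sim\ }F(X\times X',\Gamma)\longrightarrow F(X',Z').
\]
For composable maps $h$ and $h'$, the graph of $(h,h'h)$ in $X\times X'\times X''$ projects to the graphs of $h$, $h'$ and $h'h$. This shows that $G(h'h)=Gh'\circ Gh$. If $h$ is induced by $f:X\to X'$, then $(\id,f)$ is a section of the first projection, and so $Gh=f_*$. Thus $G$ is a functor extending $F$. It preserves finite products and coproducts by the construction of the summands $F(X,Z)$.

Let $G'$ be any extension of $F$. The assignments $Z\mapsto G'Z$ and $Z\mapsto F(X,Z)$ are Boolean homomorphisms to the summands of $FX$ which agree on open subsets, so they agree. The displayed composite then determines $G'$ on morphisms. So there is an isomorphism $G'\cong G$ which is the identity on $\Sm_S$. It is unique, because the maps $F(X,Z)\to FX$ are monomorphisms.
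\end{proof}

\section{Application to Equivariant Homotopy Theory}\label{sec:equivariant}

In this section we return to the setting of \cite{campion}. We show that for smooth manifolds duality implies homotopy invariance outright, and we extend Theorem \ref{thm:absolute}(1) to finite group actions.

\subsection{Smooth manifolds}

Let $G$ be a compact Lie group. Let $\mathsf M^G$ be the tensor $\infty$-category of sheaves of spectra on the site of second countable smooth $G$-manifolds, with covers by invariant open sets.

\begin{thm}\label{thm:manifolds}
The tensor $\infty$-category $\fd_\RR\mathsf M^G$ is that of Bredon $G$-spectra. If duals are also adjoined for the representation spheres, the result is the tensor $\infty$-category of genuine $G$-spectra. In particular, spectra are obtained from sheaves of spectra on smooth manifolds by freely adjoining a dual for $\RR$.
\end{thm}
\begin{proof}
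The real line, with trivial action, is a local ring in the $\infty$-topos of sheaves on $G$-manifolds. Let $F$ be a discrete realization with values in $\calC$. The open set $\RR\setminus\ZZ$ is the locus where $\sin\pi x$ is a unit. So $F(\RR\setminus\ZZ)$ is a retract of $F\RR$ by Proposition \ref{prop:discrete}. The discrete manifold $\ZZ$ is a retract of $\RR\setminus\ZZ$, so $F\ZZ$ is dualizable. But $F\ZZ\simeq F\ZZ\oplus\one$, and taking the trace of the identity gives $0=1$. Hence $\calC=0$.

By Proposition \ref{prop:lambda}, a realization therefore makes $\RR$ dualizable if and only if it contracts $\RR$. So $\fd_\RR\mathsf M^G$ is the stabilization of the $\infty$-category of homotopy invariant sheaves on $G$-manifolds. The latter is equivalent to the $\infty$-category of $G$-spaces, by the functor sending a $G$-manifold to its $G$-homotopy type \cite[Part II]{cnossen}. This proves the first statement. The second now follows from Campion's theorem that dualizing the representation spheres turns Bredon $G$-spectra into genuine $G$-spectra \cite[Corollary 6.1.5]{campion}.
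\end{proof}

\subsection{Equivariant motivic spectra}

Let $k$ be a field and $G$ a finite group whose order is invertible in $k$. Let $\N^G(k)$ be the tensor $\infty$-category of sheaves of spectra on smooth quasi-projective $G$-schemes over $k$, for the equivariant Nisnevich topology. The category $\SH^G(k)$ of genuine motivic $G$-spectra is obtained from it by contracting $\aff^1$ and inverting $T^V=V/(V\setminus0)$ for all finite-dimensional representations $V$ \cite{hoyois}.

\begin{thm}\label{thm:eqmot}
The category $\SH^G(k)$ is obtained from $\N^G(k)[(\pjv^1,\infty)^{-1}]$ by freely adjoining duals for $\aff^1$ and for the objects $T^V$.
\end{thm}
\begin{proof}
Let $F:\N^G(k)\to\calC$ invert $(\pjv^1,\infty)$ and make these objects dualizable. It suffices to show that $F$ contracts $\aff^1$ and inverts each $T^V$. Restrict $F$ to schemes with trivial action. By Theorem \ref{thm:absolute}(1), it contracts $\aff^1$ and inverts $T$. The matrix argument of Theorem \ref{thm:split} applies to $T^V\otimes T^V=T^{V\oplus V}$. So by Lemma \ref{lem:tt}, it remains to show that $T^V=0$ implies $\calC=0$.

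For an equivariant vector bundle $W\to X$, write $\Th(W)=FW/F(W\setminus0)$. We prove the following by induction on the rank of $W$: if $\Th(W|_Y)=0$ for every map $Y\to X$ in the site, then $FX=0$. In rank zero, $\Th(W)=FX$. In positive rank, $FX$ is a retract of $FW\simeq F(W\setminus0)$. The scheme $W\setminus0$ has a finite cover by invariant affine open sets, whose intersections are again invariant and affine. So it suffices to show that $FX'=0$ for each such open set $X'$. The tautological section embeds the trivial line bundle into $W|_{X'}$, and by averaging it has an invariant complement $W'$. For every $Y\to X'$ we get $T\otimes\Th(W'|_Y)\simeq\Th(W|_Y)=0$. Since $T$ is invertible, the inductive hypothesis gives $FX'=0$.

Finally take $X=\Spec k$ and $W=V$. Then $\Th(W|_Y)=T^V\otimes FY=0$ for all $Y$, so $\one=0$.
\end{proof}

\end{document}
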